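\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{propositioni}[theoremi]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
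\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}
\title[Derived simple algebras of finite global dimension]{Derived simple algebras of finite global dimension with any number of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using graded Euler forms, we show that over every field there are derived simple algebras of finite global dimension with any number $n\geq 2$ of simple modules. They are quadratic monomial algebras, and their global dimension can be any integer $d\geq 5$. More strongly, every semiorthogonal decomposition of their derived categories has a component with zero Grothendieck group. The obstruction to a decomposition is a Chern class on complex projective space. We also give an explicit example with three simple modules and global dimension three.
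\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Recollements, introduced in \cite{BBD}, cut the derived category of an algebra into smaller pieces. An algebra is called \emph{derived simple} if its derived category is not a non-trivial recollement of the derived categories of two algebras. Such algebras are the composition factors in the theory of stratifications \cite{AKL,AKLY}, and they are where every induction along recollements has to start. For example, Qin and Han \cite{QH} reduced the Cartan determinant conjecture to derived simple algebras of finite global dimension. To determine the derived simple algebras is one of the basic problems listed in \cite[Introduction, Question (4)]{AKLY}.

In infinite global dimension there are many examples, such as the non-simple blocks of group algebras \cite{LY1}. In finite global dimension there are few. Happel \cite{Ha} found the first non-local ones among the two-vertex algebras of Green \cite{Gr}. Liu and Yang \cite{LY2} studied algebras with two simple modules systematically, and Orlov \cite{Or} constructed continuous families of such algebras without exceptional objects. To our knowledge, all derived simple algebras of finite global dimension known so far have at most two simple modules. This leaves the following problem.
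\begin{enumerate}
\item Is there a derived simple algebra of finite global dimension with more than two simple modules?
\item Is the number of simple modules of such algebras bounded?
\end{enumerate}
With two simple modules, both outer terms of a recollement are local, so it is enough to exclude exceptional objects. With $n$ simple modules, outer terms of all ranks between $1$ and $n-1$ have to be excluded.

We answer both questions. In Definition \ref{layered} we introduce an explicit quadratic monomial algebra $A(n,d,N)$ with $n$ simple modules and global dimension $d$, where $N$ is a number of parallel arrows. Our main result is the following.

\begin{theoremi}[=Theorem \ref{main} and Corollary \ref{simple}]\label{thmA}
For each $n\geq 2$ there exists an integer $N_0$ such that the following hold for $A=A(n,d,N)$ over any field, whenever $d\geq 5$ and $N\geq N_0$.
\begin{enumerate}
\item For every semiorthogonal decomposition $\Db(A)=\langle\YY,\XX\rangle$, we have $K_0(\XX)=0$ or $K_0(\YY)=0$.
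\item $A$ is derived simple.
\item $\Db(A)$ has no exceptional object.
\end{enumerate}
\end{theoremi}

In particular, the reduction of \cite{QH} does not end in algebras with a bounded number of simple modules.

An algebra of global dimension at most two is quasi-hereditary \cite[Theorem 2]{DR}, so it is not derived simple if it has more than one simple module. The next result therefore attains the least possible global dimension.

\begin{theoremi}[=Theorem \ref{three}]\label{thmB}
Over any field, there is a derived simple quadratic monomial algebra with three simple modules, $27$ arrows and global dimension three.
\end{theoremi}

Theorem \ref{thmB} follows from a congruence for the Euler form. This kind of argument is familiar in rank two, see \cite{Ku,Or}. For Theorem \ref{thmA} we give each arrow its own degree and evaluate the graded Cartan matrix at complex numbers of absolute value one. This yields a family $C(\theta)$ of invertible complex matrices, indexed by $\theta\in\R^{Q_1}$, where $Q_1$ is the set of arrows. A decomposition of the derived category splits the whole family at once.

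\begin{propositioni}[=Proposition \ref{bundles}]\label{propC}
Let $A$ be a monomial algebra of finite global dimension with $n$ simple modules. A semiorthogonal decomposition $\Db(A)=\langle\YY,\XX\rangle$ induces a decomposition $\R^{Q_1}\times\C^n=V\oplus V'$ into trivial vector bundles such that $\rank V=\rank K_0(\XX)$ and $v^*C(\theta)v'=0$ for all $v\in V_\theta$ and $v'\in V'_\theta$.
\end{propositioni}

For $A(n,d,N)$ we then show that, up to congruence and a scalar, the family $C(\theta)$ contains the Hermitian reflections of $\C^n$, parametrized by $\C P^{n-1}$. A Chern class prevents this subfamily from splitting.

Two ingredients have earlier sources. Our algebras are iterated twisted tensor products in the sense of Orlov \cite{Or}, who used this construction to realize every matrix in $\mathrm{SL}_n(\Z)$ as the Euler form of a smooth dg algebra. Proposition \ref{propC} rests on the principle that semiorthogonal decompositions are invariant under connected groups \cite{KO,BOR} and descend to equivariant categories \cite{El}; see \cite{Ro} for the related transfer of gradings along derived equivalences. We prove the statements we need directly.

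The paper is organized as follows. In Section 2 we define the algebras and compute their graded Cartan matrices. In Section 3 we prove Proposition \ref{propC}. In Section 4 we study the family of reflections and realize it by graded Cartan matrices. In Section 5 we prove Theorems \ref{thmA} and \ref{thmB}.

\subsection{Notation and conventions}
We fix an arbitrary field $k$. \emph{Modules are right modules, and functors are $k$-linear.} A \emph{monomial algebra} is a finite-dimensional algebra $A=kQ/I$, where $Q$ is a finite quiver with vertices $1,\dots,n$ and $I$ is generated by paths of length at least two. The product $\beta\alpha$ means first $\alpha$, then $\beta$. We put $P_a=e_aA$, so that $\Hom_A(P_a,P_b)=e_bAe_a$ is spanned by paths from $a$ to $b$.

We write $\Db(A)$ for the bounded derived category of finite-dimensional modules. If $A$ has finite global dimension, we identify it with $\Kb(\proj A)$. An object $X$ is \emph{exceptional} if $\bigoplus_j\Hom(X,X[j])=k$. We call $A$ \emph{derived simple} if $\D(\Mod A)$ admits no recollement by $\D(\Mod B)$ and $\D(\Mod B')$ for non-zero algebras $B$ and $B'$.

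A \emph{semiorthogonal decomposition} $\Db(A)=\langle\YY,\XX\rangle$ is a pair of strictly full triangulated subcategories such that $\Hom(\XX,\YY)=0$ and every object $M$ lies in a triangle $X\to M\to Y\to X[1]$ with $X\in\XX$ and $Y\in\YY$. The assignments $M\mapsto X$ and $M\mapsto Y$ are triangle functors, and they induce $K_0(\Db(A))=K_0(\XX)\oplus K_0(\YY)$.

For a matrix $M$ over a commutative ring with involution, $M^*$ is the conjugate transpose. We write $1$ for identity matrices.

\section{Layered monomial algebras}

\subsection{Graded Cartan matrices}
Let $A=kQ/I$ be a monomial algebra. Put $\Lambda=\Z^{Q_1}$ and $\Lambda_\Q=\Q^{Q_1}$. Then $A$ is $\Lambda$-graded, the degree of an arrow $\alpha$ being the basis vector $\alpha\in\Lambda$. Let $R=\Z[\Lambda_\Q]$ be the group ring, with basis elements $q^\lambda$ and involution $q^\lambda\mapsto q^{-\lambda}$. The \emph{graded Cartan matrix} $C\in M_n(R)$ is defined by
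\[
C_{ab}=\sum_{\lambda}\dim_k(e_bAe_a)_\lambda\, q^\lambda .
\]
The columns of $C$ are the graded dimension vectors of the modules $P_b$. If $A$ has finite global dimension, the simple modules have finite graded projective resolutions, so $C$ is invertible over $R$.

For $\theta\in\R^{Q_1}$, we denote by $f\mapsto f(\theta)$ the ring homomorphism $R\to\C$ given by $q^\lambda\mapsto e^{i\langle\lambda,\theta\rangle}$. It depends continuously on $\theta$ and carries the involution to complex conjugation. The matrix $C(0)$ is the usual Cartan matrix.

\subsection{The algebras}
\begin{definition}\label{layered}
Let $n\geq 2$ and $d\geq 1$. Let $M_1,\dots,M_d$ be $n\times n$ matrices of non-negative integers such that $M_t$ is strictly upper triangular for odd $t$ and strictly lower triangular for even $t$.
\begin{enumerate}
\item Let $Q$ be the quiver with vertices $1,\dots,n$ which has, for each $t$, exactly $(M_t)_{ab}$ arrows $a\to b$ of \emph{layer} $t$. Let $I$ be generated by the paths $\beta\alpha$ such that the layer of $\beta$ is smaller than that of $\alpha$. We call $kQ/I$ the \emph{layered algebra} of $(M_1,\dots,M_d)$.
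\item We write $A(n,d,N)$ for the layered algebra in which all entries above the diagonal of $M_t$ ($t$ odd) and all entries below the diagonal of $M_t$ ($t$ even) are equal to $N\geq 1$.
\end{enumerate}
\end{definition}

For a layered algebra we define $W_t\in M_n(R)$ by $(W_t)_{ab}=\sum_\alpha q^\alpha$, where $\alpha$ runs over the arrows $a\to b$ of layer $t$. Thus $W_t(0)=M_t$.

\begin{lemma}\label{basic}
Let $A$ be the layered algebra of $(M_1,\dots,M_d)$.
\begin{enumerate}
\item $A$ is finite-dimensional, and
\[
C=(1-W_1)^{-1}(1-W_2)^{-1}\cdots(1-W_d)^{-1}.
\]
\item The global dimension of $A$ is the maximal length of a path in $Q$ along which the layers strictly decrease. In particular it is at most $d$, and it equals $d$ for $A(n,d,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): A basis of $A$ consists of the paths along which the layers weakly increase. Such a path factors uniquely as a path in layer $1$, followed by a path in layer $2$, and so on, where trivial paths are allowed. The arrows of a single layer form an acyclic quiver, and the paths in layer $t$ are counted by the finite sum $\sum_{j\geq 0}W_t^j=(1-W_t)^{-1}$.

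(2): We have $\rad P_a=\bigoplus_\beta\beta A$, where $\beta$ runs over the arrows ending at $a$. Let $\beta$ be an arrow of layer $t$ starting at $c$. The projective cover $P_c\to\beta A$ has kernel $\bigoplus_\alpha\alpha A$, where $\alpha$ runs over the arrows of layer greater than $t$ ending at $c$. This describes the minimal projective resolutions of the simple modules and proves the first assertion. The quiver of $A(n,d,N)$ has a path with layers $d,d-1,\dots,1$ which alternates between the vertices $1$ and $2$.
\end{proof}

\section{Semiorthogonal decompositions and vector bundles}
In this section, \emph{$A$ is a monomial algebra of finite global dimension with $n$ simple modules}.

\subsection{Lifting to graded complexes}
By a \emph{graded complex} we mean a bounded complex of finitely generated projective $\Lambda_\Q$-graded $A$-modules whose differential preserves the grading. Since $\rad A$ is homogeneous, each term is a direct sum of modules $P_a\langle\lambda\rangle$, that is, of copies of $P_a$ generated in degree $\lambda$.

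\begin{lemma}\label{gradable}
Suppose that $k$ is algebraically closed. Let $Y$ be a bounded complex of finitely generated projective $A$-modules. Let $P\subset Y^0$ be a direct summand on which the differential vanishes, and suppose that
\[
\Hom_{\Kb(\proj A)}(Y/P,\,Y[1])=0 .
\]
Then every $\Lambda$-grading of the $A$-module $P$ extends to a structure of graded complex on $Y$.
\end{lemma}
\begin{proof}
Forget the differential $\delta_0$ of $Y$. Choose a complement of $P$ in $Y^0$, and choose $\Lambda$-gradings on this complement and on all $Y^j$ with $j\neq 0$. Then the torus $T=\Hom(\Lambda,k^\times)$ acts on $A$ by algebra automorphisms. It also acts linearly on $Y$, preserving $P$, with $t(yx)=t(y)t(x)$ for $y\in Y$ and $x\in A$. Conjugation by $t\in T$ preserves $A$-linear maps.

Let $\mathfrak g^j$ be the space of $A$-linear maps $Y\to Y$ of cohomological degree $j$ which vanish on $P$. With the graded commutator $[\delta_0,-]$ as differential, $\mathfrak g^\bullet$ is the complex $\Hom_A^\bullet(Y/P,Y)$. By assumption its cocycles $Z^1$ and coboundaries $B^1$ in degree one coincide. Put
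\[
\mathcal D=\{\delta\in\mathfrak g^1\mid\delta^2=0\},\qquad
\mathcal G=\{g\in 1+\mathfrak g^0\mid g\text{ is invertible}\}.
\]
The linear algebraic group $\mathcal G$ is open in an affine space, hence connected. It is normalized by $T$, and $\mathcal G\rtimes T$ acts on the variety $\mathcal D$ by conjugation.

The tangent space of $\mathcal D$ at $\delta_0$ is contained in $Z^1$. The tangent space of the orbit $O=\mathcal G\delta_0$ contains the image of the differential of the orbit map, which is $B^1$. As $O$ is smooth, we obtain
\[
\dim O\geq\dim B^1=\dim Z^1\geq\dim_{\delta_0}\mathcal D .
\]
Hence $\overline O$ is an irreducible component of $\mathcal D$. The connected group $T$ preserves this component. For $t\in T$, the set $tO$ is therefore a $\mathcal G$-orbit which is open and dense in $\overline O$, so $tO=O$.

It follows that the stabilizer of $\delta_0$ in $\mathcal G\rtimes T$ maps onto $T$, and so does its identity component. A surjective homomorphism of connected linear algebraic groups maps a maximal torus onto a maximal torus \cite[Proposition 11.14]{Bo}. Thus the stabilizer contains a torus $T'$ which maps onto $T$. Its character group $\Lambda'$ contains $\Lambda$.

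The action of $T'$ on $Y$ commutes with $\delta_0$ and is compatible with the action on $A$ through $T$. On $P$ it is the given action through $T$, because $\mathcal G$ fixes $P$ pointwise. The weight decomposition therefore gives a $\Lambda'$-grading of the complex of $A$-modules $Y$ which extends that of $P$. Finally, $\Lambda_\Q$ is divisible, so the inclusion $\Lambda\subset\Lambda_\Q$ extends to a homomorphism $\Lambda'\to\Lambda_\Q$. Pushing the grading forward along it proves the lemma.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $R^n$. For a graded complex $X$ we define a column vector $[X]\in R^n$ by putting $[P_a\langle\lambda\rangle]=q^\lambda\varepsilon_a$ and taking the alternating sum over the terms. The graded dimension of $\Hom_A(P_a\langle\lambda\rangle,P_b\langle\mu\rangle)$ is $q^{\mu-\lambda}C_{ab}$. Consequently, for graded complexes $X$ and $Y$,
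\begin{equation}\label{euler}
\sum_{j,\lambda}(-1)^j\dim_k\Hom_{\Kb(\proj A)}(X,Y[j])_\lambda\,q^\lambda=[X]^*\,C\,[Y].
\end{equation}

\begin{proposition}\label{matrix}
Let $\Db(A)=\langle\YY,\XX\rangle$ be a semiorthogonal decomposition. Then there exists $E\in M_n(R)$ such that
\[
E^*\,C\,(1-E)=0\qquad\text{and}\qquad\rank E(0)=\rank K_0(\XX).
\]
\end{proposition}
\begin{proof}
For each vertex $a$ take a triangle $X_a\to P_a\to Y_a\to X_a[1]$ with $X_a\in\XX$ and $Y_a\in\YY$. The classes of $X_1,\dots,X_n$ generate the subgroup $K_0(\XX)$ of $K_0(\Db(A))=\Z^n$, and
\begin{equation}\label{vanish}
\Hom(X_a,Y_b[j])=0\quad\text{for all }a,b,j.
\end{equation}
We use nothing else about the decomposition. The triangles, the classes in $\Z^n$, the matrix $C$ and \eqref{vanish} are preserved by extension of scalars. So we may assume that $k$ is algebraically closed.

Represent $X_a$ by a bounded complex of finitely generated projective modules, and $Y_a$ by the mapping cone of a chain map $X_a\to P_a$. Then $P_a$ is a direct summand of $Y_a^0$ on which the differential vanishes, and $Y_a/P_a=X_a[1]$. By \eqref{vanish} and Lemma \ref{gradable}, the standard grading of $P_a$ extends to $Y_a$. This also makes $X_a$ a graded complex, and $[X_a]+[Y_a]=\varepsilon_a$.

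Let $E$ be the matrix with columns $[X_1],\dots,[X_n]$. The columns of $1-E$ are the vectors $[Y_b]$, so \eqref{euler} and \eqref{vanish} give $E^*C(1-E)=0$. The columns of $E(0)$ are the ungraded classes of the $X_a$, which gives the second equality.
\end{proof}

\subsection{The associated vector bundles}
\begin{proposition}\label{bundles}
Let $\Db(A)=\langle\YY,\XX\rangle$ be a semiorthogonal decomposition. Then there is a decomposition $\R^{Q_1}\times\C^n=V\oplus V'$ into trivial complex vector bundles such that $\rank V=\rank K_0(\XX)$ and
\[
v^*C(\theta)v'=0\quad\text{for all }\theta\in\R^{Q_1},\ v\in V_\theta,\ v'\in V'_\theta .
\]
\end{proposition}
\begin{proof}
Take $E$ as in Proposition \ref{matrix}, and put $V_\theta=\im E(\theta)$ and $V'_\theta=\im(1-E(\theta))$. These subspaces span $\C^n$ and satisfy the stated orthogonality. Since $C(\theta)$ is invertible, the orthogonality implies $\dim V_\theta+\dim V'_\theta\leq n$. Hence $\C^n=V_\theta\oplus V'_\theta$, and $E(\theta)$ is the projection onto $V_\theta$ along $V'_\theta$.

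Thus $E(\theta)$ is a continuous family of idempotents. Its rank is constant, equal to $\rank E(0)$, and $V$ and $V'$ are vector bundles. They are trivial because $\R^{Q_1}$ is contractible.
\end{proof}

\section{A family of Hermitian forms}
In this section, \emph{we fix $n\geq 2$ and put $Z=\C P^{n-1}$}. For a line $z\in Z$, let $p(z)$ be the orthogonal projection of $\C^n$ onto $z$, and put
\[
H(z)=1-2p(z).
\]
This is a Hermitian matrix of signature $(n-1,1)$ and determinant $-1$. We also fix $\zeta\in\C$ with $\zeta^n=-1$, so that $\det(\zeta H(z))=1$.

\subsection{The family does not split}
\begin{lemma}\label{chern}
Let $Z\times\C^n=V\oplus V'$ be a decomposition into trivial vector bundles such that $v^*H(z)v'=0$ for all $z\in Z$, $v\in V_z$ and $v'\in V'_z$. Then $V=0$ or $V'=0$.
\end{lemma}
\begin{proof}
The restrictions of $H(z)$ to $V_z$ and $V'_z$ are non-degenerate. Their signatures are therefore constant on the connected space $Z$, and they add up to $(n-1,1)$. After exchanging $V$ and $V'$ if necessary, we may assume that $H(z)$ is positive definite on $V_z$ for every $z$.

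Since $H(z)$ is negative definite on the line $z$, we have $V_z\cap z=0$. So $V$ embeds in the quotient $\mathcal Q=(Z\times\C^n)/\mathcal O(-1)$ by the tautological line bundle. The bundle $\mathcal Q$ has rank $n-1$ and total Chern class $(1-h)^{-1}$ in $H^*(Z,\Z)=\Z[h]/(h^n)$. Its top Chern class is $h^{n-1}\neq 0$, so it has no nowhere vanishing section. As $V$ is trivial, $V=0$.
\end{proof}

\subsection{Realization by graded Cartan matrices}
We use the Gauss decomposition over the ring of continuous functions $Z\to\C$. If the leading principal minors $u_1,\dots,u_n$ of a matrix over a commutative ring are units, then the matrix is a product $LDU$, where $L$ is lower unitriangular, $U$ is upper unitriangular and $D=\mathrm{diag}(u_1,u_2/u_1,\dots,u_n/u_{n-1})$.

The second step in the next proof is a form of the well-known fact that a diagonal matrix of determinant one is a product of four unitriangular matrices, cf.\ \cite{DV}.

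\begin{lemma}\label{five}
There are continuous maps $G,F_1,\dots,F_5:Z\to\GL_n(\C)$ such that $F_1,F_3,F_5$ are upper unitriangular, $F_2,F_4$ are lower unitriangular, and
\[
G^*(\zeta H)G=F_1F_2F_3F_4F_5 .
\]
\end{lemma}
\begin{proof}
All matrices below have continuous entries. The letters $L$ and $U$, with any decoration, denote lower and upper unitriangular matrices.

\emph{Step 1.} Put $S=1+(i-1)p$, so that $S^2=H$. Every submatrix of $p$ has rank at most one. Hence the $j$-th leading principal minor of $S$ is $1+(i-1)s_j$, where $s_j=p_{11}+\dots+p_{jj}$ is real, and this never vanishes. Write $S=LDU$. Then
\[
(U^{-1})^*(\zeta H)U^{-1}=\zeta\,(U^{-1})^*LDULD=B\,U'L',
\]
where $U'=D^{-1}UD$, $L'=D^{-1}LD$, and $B=\zeta\,(U^{-1})^*LD^2$ is lower triangular. Taking determinants gives $\det B=1$. So $B=L''\Delta$ for a diagonal matrix $\Delta$ of determinant one.

\emph{Step 2.} Put $u_0=1$, and let $u_j$ be the product of the first $j$ diagonal entries of $\Delta$. Thus $u_n=1$. Consider the column vectors $x=(u_j-u_{j-1})_{1\leq j\leq n-1}$ and $y=(1,\dots,1)^T$ of length $n-1$, and put
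\[
U_0=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
L_0=\begin{pmatrix}1&0\\y^T&1\end{pmatrix},\qquad\text{so that}\qquad
U_0L_0=\begin{pmatrix}1+xy^T&x\\y^T&1\end{pmatrix}.
\]
For $j<n$, the $j$-th leading principal minor of $U_0L_0$ is $1+x_1+\dots+x_j=u_j$. For $j=n$ it is $1=u_n$. The Gauss decomposition therefore has the form $U_0L_0=\widetilde L\,\Delta\,\widetilde U$.

\emph{Step 3.} Put $U''=(\widetilde L\,(L'')^{-1})^*$ and $G=U^{-1}U''$. Then $(U'')^*B=\widetilde L\Delta=U_0L_0\widetilde U^{-1}$, and hence
\[
G^*(\zeta H)G=(U'')^*B\,U'L'U''=U_0\cdot L_0\cdot(\widetilde U^{-1}U')\cdot L'\cdot U''. \qedhere
\]
\end{proof}

\begin{lemma}\label{sums}
Let $f:Z\to\C$ be continuous. For every sufficiently large $N$ there are continuous functions $\theta_1,\dots,\theta_N:Z\to\R$ with $f=e^{i\theta_1}+\dots+e^{i\theta_N}$.
\end{lemma}
\begin{proof}
Write $N=4m+s$ with $0\leq s\leq 3$, and $f-s=u+iv$ with $u,v$ real. Since $Z$ is compact, we have $|u|,|v|\leq 2m$ once $N$ is large. Put $\varphi=\arccos(u/2m)$ and $\psi=\arccos(v/2m)$. Take $m$ copies of each of $\varphi$, $-\varphi$, $\pi/2+\psi$ and $\pi/2-\psi$, together with $s$ copies of $0$. The sum of the exponentials is $2m\cos\varphi+2mi\cos\psi+s=f$.
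\end{proof}

\begin{proposition}\label{realize}
There exists $N_0$, depending only on $n$, with the following property. Let $d\geq 5$ and $N\geq N_0$, and let $C$ be the graded Cartan matrix of $A(n,d,N)$. Then there are continuous maps $\Theta:Z\to\R^{Q_1}$ and $G:Z\to\GL_n(\C)$ such that
\[
C(\Theta(z))=\zeta\,G(z)^*H(z)G(z)\quad\text{for all }z\in Z.
\]
\end{proposition}
\begin{proof}
Take $G,F_1,\dots,F_5$ as in Lemma \ref{five}, and put $F_t=1$ for $t>5$. The matrix $1-F_t^{-1}$ is strictly upper triangular for odd $t$ and strictly lower triangular for even $t$. Choose $N_0$ such that Lemma \ref{sums} applies, for all $N\geq N_0$, to the zero function and to all entries of $1-F_1^{-1},\dots,1-F_5^{-1}$.

Suppose that $a<b$ and $t$ is odd, or that $a>b$ and $t$ is even. Then $(W_t)_{ab}$ is the sum of $q^\alpha$ over $N$ arrows $\alpha$, and each arrow of $Q$ occurs for exactly one triple $(t,a,b)$. By Lemma \ref{sums} we can choose the coordinates $\Theta_\alpha$ for these $N$ arrows so that $(W_t)_{ab}(\Theta(z))$ is the $(a,b)$-entry of $1-F_t(z)^{-1}$. Then $(1-W_t(\Theta(z)))^{-1}=F_t(z)$ for all $t$, and the assertion follows from Lemma \ref{basic}(1).
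\end{proof}

\section{Derived simple algebras}

\subsection{Any number of simple modules}
We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq 2$, and let $N_0$ be as in Proposition \ref{realize}. Let $A=A(n,d,N)$ with $d\geq 5$ and $N\geq N_0$. Then for every semiorthogonal decomposition $\Db(A)=\langle\YY,\XX\rangle$, we have $K_0(\XX)=0$ or $K_0(\YY)=0$.
\end{theorem}
\begin{proof}
Let $V$ and $V'$ be the trivial bundles of Proposition \ref{bundles}, and take $\Theta$ and $G$ as in Proposition \ref{realize}. The subspaces $G(z)V_{\Theta(z)}$ and $G(z)V'_{\Theta(z)}$ define a decomposition of $Z\times\C^n$ into two trivial bundles. For $v\in V_{\Theta(z)}$ and $v'\in V'_{\Theta(z)}$ we have
\[
\zeta\,(G(z)v)^*H(z)(G(z)v')=v^*C(\Theta(z))v'=0 .
\]
By Lemma \ref{chern}, one of the two bundles is zero. Hence $K_0(\XX)$ has rank $0$ or $n$. The theorem follows from $K_0(\XX)\oplus K_0(\YY)=\Z^n$.
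\end{proof}

To pass to recollements we need the following standard fact.

\begin{lemma}\label{restrict}
Let $A$ be a finite-dimensional algebra of finite global dimension which is not derived simple. Then there is a semiorthogonal decomposition $\Db(A)=\langle\YY,\XX\rangle$ with $\YY\simeq\Db(B)$ and $\XX\simeq\Db(B')$, where $B$ and $B'$ are non-zero finite-dimensional algebras of finite global dimension.
\end{lemma}
\begin{proof}
Take a recollement with non-zero $B$ and $B'$, with embeddings $i_*:\D(\Mod B)\to\D(\Mod A)$ and $j_!:\D(\Mod B')\to\D(\Mod A)$ and canonical triangles
\[
j_!j^!M\to M\to i_*i^*M\to j_!j^!M[1].
\]
The algebras $B$ and $B'$ are finite-dimensional and have finite global dimension \cite[Theorem I]{AKLY}. The functors $i^*$ and $j_!$ preserve perfect complexes, while $i_*$ and $j^!$ preserve complexes with finite-dimensional total cohomology \cite[Lemma 2.9(e)]{AKLY}. These two classes of complexes coincide for each of $A$, $B$ and $B'$. Hence all four functors restrict to the bounded derived categories, and we can take $\YY=i_*\Db(B)$ and $\XX=j_!\Db(B')$.
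\end{proof}

\begin{corollary}\label{simple}
Let $A$ be as in Theorem \ref{main}. It has $n$ simple modules and global dimension $d$, and the following hold.
\begin{enumerate}
\item $A$ is derived simple.
\item Let $X\in\Db(A)$ be non-zero with $\Hom(X,X[j])=0$ for all $j\neq 0$. If $X$ has fewer than $n$ non-isomorphic indecomposable summands, then $\End(X)$ has infinite global dimension.
\item $\Db(A)$ has no exceptional object.
\end{enumerate}
\end{corollary}
\begin{proof}
The global dimension was computed in Lemma \ref{basic}(2).

(1): Both components in Lemma \ref{restrict} have non-zero Grothendieck groups, which is impossible by Theorem \ref{main}.

(2): Suppose that $\Gamma=\End(X)$ has finite global dimension. By \cite{Ke}, the functor $\mathbf{R}\Hom_A(X,-):\Db(A)\to\Db(\Gamma)=\Kb(\proj\Gamma)$ has a fully faithful left adjoint with image $\XX=\thick X$. So $\Db(A)=\langle\XX^\perp,\XX\rangle$. The rank of $K_0(\XX)$ is the number of non-isomorphic indecomposable summands of $X$. It lies strictly between $0$ and $n$, contradicting Theorem \ref{main}.

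(3): This is the case $\End(X)=k$ of (2).
\end{proof}

\subsection{An example of global dimension three}
For three simple modules, the ungraded Euler form is enough.

\begin{theorem}\label{three}
Let $A$ be the layered algebra of
\[
M_1=\begin{pmatrix}0&2&1\\0&0&6\\0&0&0\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&0&0\\2&0&0\\1&2&0\end{pmatrix},\qquad
M_3=\begin{pmatrix}0&6&5\\0&0&2\\0&0&0\end{pmatrix}.
\]
Then $A$ is derived simple. It has three simple modules, $27$ arrows and global dimension three.
\end{theorem}
\begin{proof}
There is a path $1\to2\to1\to2$ with layers $3,2,1$, so the global dimension is three by Lemma \ref{basic}(2). Put $C_0=C(0)$. In the basis of indecomposable projective modules, the Euler form on $K_0(\Db(A))=\Z^3$ is $\chi(u,u')=u^TC_0u'$. By Lemma \ref{basic}(1) we have $\det C_0=1$ and
\[
C_0^{-1}=(1-M_3)(1-M_2)(1-M_1)=
\begin{pmatrix}18&-32&-47\\0&5&-32\\-1&0&14\end{pmatrix}.
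\]
Write $u=C_0^{-1}w$ with $w=(x,y,z)^T\in\Z^3$. Then
\begin{align*}
\chi(u,u)=w^TC_0^{-1}w&=18x^2+5y^2+14z^2-32xy-48xz-32yz\\
&\equiv 2x^2+5y^2+6z^2 \pmod 8 .
\end{align*}
This is even when $y$ is even. When $y$ is odd, it is congruent to $3$, $5$ or $7$ modulo $8$. So $\chi(u,u)\neq 1$ for all $u$.

Suppose that $A$ is not derived simple, and take a decomposition as in Lemma \ref{restrict}. The numbers of simple modules of $B$ and $B'$ add up to three, so one of these algebras has a single simple module. The Grothendieck group of the corresponding component is generated by the class $u$ of its indecomposable projective module $P$, and $\chi(u,u)=\dim_k\End(P)>0$. In a basis adapted to $K_0(\XX)\oplus K_0(\YY)$, the matrix of $\chi$ is block triangular of determinant one, and $\chi(u,u)$ is a diagonal block. Hence $\chi(u,u)=1$, a contradiction.
\end{proof}

\begin{remark}
(1) Adding a fourth layer with eight arrows $2\to1$ to the algebra of Theorem \ref{three} does not change $C_0$ modulo $8$. The same proof then gives a derived simple algebra with three simple modules and global dimension four. Together with Corollary \ref{simple}, this shows that a derived simple algebra with three simple modules and finite global dimension $d$ exists if and only if $d\geq 3$. For $n\geq 4$, we do not decide whether global dimension three or four occurs.

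(2) Theorem \ref{main} does not exclude non-zero semiorthogonal components with zero Grothendieck group. Such a component is not the derived category of a finite-dimensional algebra, so it does not affect derived simplicity.
\end{remark}

\end{document}
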